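# Pricing with algorithms beyond duopoly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lamba and Zhuk (2022) show that when two sellers take turns committing to fast pricing algorithms, every Markov perfect equilibrium is collusive. They leave open what happens with more sellers. This paper shows that the conclusion is reversed as soon as there is a third. With $n\ge3$ patient sellers and a fine price grid, essentially any price vector that gives each seller more than its minmax profit is the long-run outcome of a strict Markov perfect equilibrium, reached from any initial algorithms. For linear and logit demand this covers every common price between the competitive and monopoly levels. It covers the competitive price itself when lower prices are available. If price cycles are valued at their average, Markov equilibrium payoffs fill the entire feasible and individually rational set in the limit.

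## 1 Introduction

Competition authorities worry that pricing software can raise prices without any agreement for a court to find (Harrington, 2018). Learning algorithms reach high prices in simulations (Calvano et al., 2020), and margins at German gasoline stations rose where competitors adopted such software (Assad et al., 2024).

That high prices are *possible* is no surprise, since repeated interaction alone allows them. The distinctive claim of the theory of pricing algorithms is that high prices are *inevitable*. Salcedo (2015) makes this argument for two sellers who rarely revise their algorithms. Lamba and Zhuk (2022) make it for two sellers who revise at any frequency and use Markov strategies: in every equilibrium, at least one seller eventually earns approximately its share of monopoly profit or more. They name the extension to more firms as an open problem. Most markets have more than two sellers, so the reach of the claim depends on the answer.

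This paper gives the answer for patient sellers and fine grids. With three or more sellers, a folk theorem holds in Markov perfect equilibrium (Theorems 1 and 2). The equilibria are pure and strict, so no tie-breaking rule removes them. They are also globally attracting. A market in which everyone starts with tit-for-tat at the monopoly price can be led to competitive prices and kept there.

The logic of the duopoly result explains why a third seller matters. A seller can install a rule that offers high prices and costs nothing while the offer is declined. When the rival revises, that rule is the entire Markov state. There is no record of how the offer came about, and nobody else is there to see the response. With a third seller, the state contains two algorithms with different authors. Each seller's standing can then be recorded by its rivals, who copy the record from one another. A seller who makes an offer loses its standing, and so does a rival who fails to denounce the offer.

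Three obstacles stand between this intuition and a proof. First, a reviser's strategy cannot depend on its own old algorithm, so with three sellers there is no majority to settle a disagreement between two records. Second, a deviating algorithm can bribe its rivals, through their current profits, to falsify the record. Third, records must be kept for strict reasons, and the scheme must recover from every profile of algorithms, including those in which all sellers have left it.

Several ingredients have precedents. Writing history into the fine detail of actions is the method of Barlo, Carmona and Sabourian (2009) for simultaneous-move repeated games; see also Mailath and Olszewski (2011). Letting rivals control a player's continuation value comes from Ely and Välimäki (2002) and Hörner and Olszewski (2006). Programs that punish deviations automatically underlie the folk theorems of Tennenholtz (2004) and Kalai et al. (2010), where commitments are never revised. Recovery from arbitrary states is self-stabilization in the sense of Dijkstra (1974).

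The folk theorems of Dutta (1995) and Yoon (2001) for stochastic and asynchronous games use history-dependent strategies. Markov restrictions or asynchronous moves are known to narrow predictions in other settings (Maskin and Tirole, 1988; Lagunoff and Matsui, 1997). Bhaskar, Mailath and Morris (2013) show that, with sequential moves and bounded memory, only Markov equilibria survive small payoff shocks. The equilibria below are Markov and strict, so that argument does not eliminate them. Brown and MacKay (2023) study fast reaction and commitment in a related model. Keppo et al. (2026) find in experiments that collusion among language-model agents weakens as sellers are added.

## 2 Model

### 2.1 Market and prices

There are $n\ge3$ sellers. Prices lie in $[\underline p,\bar p]$, and seller $k$ earns flow profit $\pi^k(p)$ at the price vector $p$. Distances are measured in the maximum norm.

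**Assumption 0.** (i) $\pi$ is continuously differentiable. (ii) $\pi^k$ is nondecreasing in each rival's price. (iii) Each principal minor of the Jacobian $D\pi$ is nonzero on a dense set.

Symmetry is not required. Part (iii) holds whenever $\pi$ is analytic on a connected open set that contains the price range and marginal-cost pricing, with positive demands at the latter. The Jacobian is diagonal and positive at that point. Seller $k$'s minmax profit is
$$\underline\pi^k=\max_x\pi^k(x,\underline p,\dots,\underline p),$$
where the first argument is $k$'s own price.

Sellers use a finite grid $P\subset[\underline p,\bar p]$. The grid has *mesh* $\Delta$ if every price in the interval is within $\Delta$ of a grid point.

### 2.2 Algorithms

An algorithm for seller $k$ is a map $s^k:P^{n-1}\to P$. At every tick of a fast clock, prices are updated by
$$p^k_{t+1}=s^k(p^{-k}_t).$$
For a fixed profile $s$, prices end up on a periodic *orbit*, which is a fixed point or a cycle.

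Each seller receives revision opportunities from an independent Poisson process of rate $\mu$. A reviser observes its rivals' algorithms and chooses a new one.

### 2.3 Simplifying assumptions

**Assumption 1.** Only the orbit matters for payoffs. If there are several orbits, the one reached is an arbitrary function of the profile and of who revised last.

**Assumption 2.** At a fixed point $p$, seller $k$ earns $\pi^k(p)$. On a cycle it earns at most its average profit over the cycle, and at least $-B$. Here $B\ge\max_{k,p}|\pi^k(p)|$ is a constant independent of the grid.

Assumption 1 includes the rule of Lamba and Zhuk, under which the reviser selects its favorite outcome. Assumption 2 allows cycles to be valued at their average or to carry any bounded cost.

Lamba and Zhuk forbid cycles outright. With three sellers, two rivals may cycle whatever the reviser does. The natural version of the ban is therefore that the reviser's *own* price may not cycle, which for $n=2$ is their assumption. Theorem 1 holds with or without this ban, because its equilibrium choices always comply with it.

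### 2.4 Expected payoffs and Markov perfect equilibria

Sellers discount at rate $r$, and $\beta=\mu/(\mu+r)$. Measure time in units of $1/\mu$, so that every seller revises at rate one and the interest rate is $\rho=(1-\beta)/\beta$. If $\Pi^k_t$ is seller $k$'s flow profit on the current orbit, its payoff is $\mathbb E\int_0^\infty\rho e^{-\rho t}\Pi^k_t\,dt$.

A *Markov strategy* $f^k$ maps the rivals' algorithms $s^{-k}$ to an algorithm for $k$. A strategy profile is a *strict Markov perfect equilibrium* if, for every $k$ and $s^{-k}$, the choice $f^k(s^{-k})$ uniquely maximizes $k$'s continuation payoff when everyone follows $f$ afterwards. By the one-shot deviation principle, such a profile is subgame perfect.

## 3 Three or more sellers

### 3.1 Main result

**Theorem 1.** *Let $n\ge3$. Let $p^\ast$ be an interior price vector with $\det D\pi(p^\ast)\ne0$ and $\pi^k(p^\ast)>\underline\pi^k$ for all $k$. There are $\bar\Delta>0$, $\bar\beta<1$ and $R<\infty$ with the following property.*

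*For every grid of mesh at most $\bar\Delta$, every $\beta\ge\bar\beta$, and every grid vector $p$ within $\bar\Delta$ of $p^\ast$, there is a strict Markov perfect equilibrium in which, from any initial algorithms, prices reach $p$ and stay there forever. The expected number of revisions this takes is at most $R$.*

Consider the $n$-seller versions of the two profit functions studied by Lamba and Zhuk, with $D,\alpha,a,b>0$:
$$\pi^k=p^k\Big(D-p^k+\alpha\sum_{j\ne k}(p^j-p^k)\Big),\qquad \pi^k=\frac{p^ke^{-bp^k}}{a+\sum_je^{-bp^j}}.$$
Let $p_C$ be the symmetric static Nash price and $p_M$ the monopoly price.

**Corollary 1.** *For either profit function and any $n\ge3$:*

1. *If prices lie in $[p_C,p_M]$, Theorem 1 applies to every common price in $(p_C,p_M)$.*
2. *If prices lie in $[0,p_M]$, Theorem 1 applies to the competitive price $p_C$ itself.*

### 3.2 Proof of Theorem 1

We first describe the strategies in terms of abstract messages and define a score for each seller. We then turn messages into algorithms and show that continuation payoffs follow the scores. The three lemmas are proved in the appendix.

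#### 3.2.1 A more general statement

An *$N$-schedule* is a list of $N$ price vectors. Its profit is the average of their profit vectors.

**Proposition 1.** *Let $v$ lie in the interior of the set of profits of $N$-schedules, with $v^k>\underline\pi^k$ for all $k$. If $N>1$, let cycles be allowed and valued at their average. Fix $\xi>0$.*

*For all fine enough grids and all $\beta$ close enough to one, there is a strict Markov perfect equilibrium that leads from any initial algorithms to one absorbing profile, whose flow profit is within $\xi$ of $v$. The threshold for $\beta$ is independent of the grid. The expected time to absorption is bounded independently of both.*

*If $N=1$ and $v=\pi(p^\ast)$, the absorbing prices can be any grid vector close enough to $p^\ast$.*

Theorem 1 is the case $N=1$, since $\pi(p^\ast)$ is interior by the inverse function theorem. The rest of this section proves Proposition 1.

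#### 3.2.2 Messages and strategies

Put $C=22n^3$ and $L=C+4$. An integer $Q\ge24$ will be chosen later. Seller $j$ has three kinds of *messages*:

- A **ledger** assigns an entry in $\{0,1/Q,2/Q,\dots,L\}$ to each rival.
- An **accusation** names a rival $i$ and assigns a level in $\{1,2,3\}$ to each remaining rival.
- The **alarm** is a single message.

Accusations and the alarm are called *complaints*. Each message will be represented by its own algorithm, and these algorithms are *listed*. A seller using any other algorithm is an *outsider*. A profile is *listed* if it has no outsiders, and *peaceful* if it consists of ledgers. Let $m_\ast$ be the peaceful profile with all entries equal to $L$.

For distinct $i,j,k$, define the level of $j$ toward $k$ in the case against $i$:
$$\ell^i_{jk}=\begin{cases}\text{the level that $j$ assigns to $k$}&\text{if $j$ accuses $i$,}\\ \star&\text{if $j$ sounds the alarm,}\\0&\text{otherwise.}\end{cases}$$
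The *proper reply* $\ell^+$ to a level $\ell$ is given by
$$0^+=1,\qquad \star^+=1^+=2,\qquad 2^+=3^+=3.$$

The message of $j$ gives $k$ a *credit* $g_{jk}$. For a ledger, this is the entry for $k$. For an accusation of $k$, it is zero. For any other complaint, with level $\ell$ toward $k$, it is $\gamma(\ell)$, where
$$\gamma(\star)=\gamma(1)=8,\qquad\gamma(2)=C+4,\qquad\gamma(3)=C.$$

The credit may be reduced by a *deduction* $d_{jk}$. The deduction is zero unless, for some $i$, both $\ell=\ell^i_{jk}$ and $\ell'=\ell^i_{kj}$ are nonzero. In that case it equals
$$d(\ell,\ell')=\begin{cases}0&\text{if }\ell'=\ell^+,\\8&\text{if }\ell'=\star,\\7&\text{otherwise.}\end{cases}$$
This is well defined, since two values of $i$ can qualify only if both messages are alarms. Note that $0\le g_{jk}-d_{jk}\le L$.

The strategy $f$ has three clauses.

- **(S1)** If no rival is an outsider, reviser $i$ writes a ledger. Its entry for $k$ is the smallest multiple of $1/Q$ strictly above
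$$\frac1{n-2}\sum_{j\ne i,k}(g_{jk}-d_{jk}),$$
capped at $L$.
- **(S2)** If exactly one rival $i$ is an outsider, reviser $k$ accuses $i$. It assigns level $(\ell^i_{jk})^+$ to each $j\ne i,k$.
- **(S3)** If two or more rivals are outsiders, the reviser sounds the alarm.

Each clause depends only on the rivals' algorithms.

#### 3.2.3 Scores

At a listed profile $m$, seller $k$'s *score* is
$$H^k(m)=\sum_{j\ne k}\big(g_{jk}-\tfrac12d_{jk}\big).$$
At any other profile, let $H^k$ be the expected score at the first listed profile reached under $f$.

For a function $h$ on listed profiles, its drift under $f$ is
$$\mathcal Lh(m)=\sum_i\big[h(f^i(m^{-i}),m^{-i})-h(m)\big].$$
Divide time into successive *rounds*, each ending as soon as every seller has revised during it. Round lengths are independent and identically distributed, with mean at most $n$ and finite variance.

**Lemma 1.** *At listed profiles, $0\le\mathcal LH^k\le n/Q$. The profile $m_\ast$ is absorbing and is reached from any profile within $LQ+2$ rounds.*

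**Lemma 2.** *If some rival of $k$ is an outsider, the choice prescribed by $f$ gives $k$ a score at least $1/24$ higher than any other algorithm does.*

Lemma 1 says that scores are almost martingales, so a low score lasts long enough to matter. Lemma 2 handles bribes. Once a point of score is worth enough, nothing an outsider can pay through current profits outweighs it.

#### 3.2.4 From messages to prices

Let
$$\omega=\frac1{5n}\min_k(v^k-\underline\pi^k).$$
Choose $\zeta>0$ so that changing every price by at most $\zeta$ changes each profit by at most $\omega$. Call a price *low* if it is below $\underline p+\zeta$.

By Assumption 0(iii), there is an interior vector $p_\circ$ of low prices at which all principal minors of $D\pi$ are nonzero. Put $w=\pi(p_\circ)$, so that $v^k-w^k\ge(5n-1)\omega$. By the hypothesis on $v$ and the inverse function theorem, there is $\delta\in(0,\omega)$ with two properties:

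- **(F1)** Every vector within $\delta$ of $v$ is the profit of an $N$-schedule.
- **(F2)** For every set $S$ of sellers and all numbers $e^k\in[-\delta,\delta]$, some vector of low prices agrees with $p_\circ$ outside $S$ and gives each $k\in S$ the profit $w^k+e^k$.

Now fix
$$\varepsilon=\frac{\delta}{2n},\qquad K=4Bn+4\omega,\qquad M=24(2K+\omega),\qquad Q\ge\max\Big\{24,\frac{2nM}{\delta}\Big\}.$$
On listed profiles define
$$h^k(m)=MH^k(m)-\varepsilon\,\mathbf 1\{m^k\ne f^k(m^{-k})\},\qquad e^k(m)=-\mathcal Lh^k(m).$$
By Lemma 1, $|e^k|\le Mn/Q+n\varepsilon\le\delta$ and $e^k(m_\ast)=0$.

The function $h^k$ is the reward we want to deliver, and $e^k$ is the adjustment to flow profit that delivers it. The reward can be large while the adjustment stays small, because scores drift slowly.

**Lemma 3.** *Let $\eta\in(0,\omega)$. On every fine enough grid, messages can be represented by distinct algorithms, with complaints represented by constant ones, so that the following hold.*

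*(a) A peaceful profile $m$ has a unique orbit, on which $|\Pi^k-v^k-e^k(m)|\le\eta$ for all $k$. If $N=1$, this orbit is a fixed point.*

*(b) Any other listed profile $m$ has a unique orbit, which is a fixed point. On it, $|\Pi^k-w^k|\le\omega$ for all $k$, and $|\Pi^k-w^k-e^k(m)|\le\eta$ if $k$ holds a ledger.*

*(c) If $k$ is the only outsider, then $\Pi^k\le v^k+4\omega$ on every orbit. If in addition some rival complains, then $\Pi^k\le\underline\pi^k+\omega$.*

*If $N=1$ and $v=\pi(p^\ast)$, the fixed point of $m_\ast$ can be any grid vector close enough to $p^\ast$.*

#### 3.2.5 Incentives

Apply Lemma 3 with $\eta\le\min\{\xi,\ \varepsilon/(8n(LQ+2))\}$. Let $\hat v$ be the flow profit at $m_\ast$. Define the undiscounted value under $f$ by
$$V^k=\mathbb E\int_0^\infty(\Pi^k_t-\hat v^k)\,dt.$$
It is finite by Lemma 1.

Suppose a listed profile $m$ contains $q(m)$ complaints. All subsequent revisions produce ledgers, so the expected time until the profile is peaceful is $t(q(m))$, where $t(q)=1+\frac12+\dots+\frac1q$ and $t(0)=0$. Dynkin's formula gives
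$$\mathbb E\int_0^\infty e^k(m_t)\,dt=h^k(m)-h^k(m_\ast).$$
Together with Lemma 3(a) and (b), this yields
$$V^k(m)=h^k(m)-h^k(m_\ast)-(v^k-w^k)\,t(q(m))+\text{error},\tag{1}$$
$$|\text{error}|\le\tfrac{\varepsilon}{4}+2\omega\,\mathbf 1\{k\text{ complains at }m\}.$$
Indeed, flows differ from their intended values by at most $2\eta$ before absorption, which takes expected time at most $n(LQ+2)$. There is a further discrepancy of at most $\omega+\delta$ while $k$ complains, and this lasts for expected time one.

We claim that every one-shot deviation by $k$ lowers $V^k$ by at least $\varepsilon/2$. In the first three cases no rival is an outsider, and $m$ is the profile produced by the prescribed ledger.

*Case 1: $k$ writes another ledger.* Neither $H^k$ nor $q$ changes, and $h^k$ falls by $\varepsilon$. By (1), the loss is at least $\varepsilon/2$.

*Case 2: $k$ complains.* The credits given to $k$ are unchanged and deductions are nonnegative, so $h^k$ falls by at least $\varepsilon$. Also, $t(q)$ rises by at least $1/n$. By (1), the loss is at least
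$$\varepsilon+\frac{(5n-1)\omega}{n}-2\omega-\frac\varepsilon2\ge\frac\varepsilon2.$$

*Case 3: $k$ becomes an outsider.* Its next revision comes after expected time one. Until then, $\Pi^k-\hat v^k\le5\omega$ by Lemma 3(c). Any rival who revises in the meantime accuses $k$, and from that point $\Pi^k-\hat v^k\le(2-5n)\omega$. The expected duration of this second stage is $(n-1)/n\ge1/2$. So the expected integral of $\Pi^k-\hat v^k$ up to $k$'s next revision is at most
$$5\omega+\tfrac12(2-5n)\omega\le-\tfrac32\omega.$$

At that revision, $k$ writes the prescribed ledger and a listed profile $m'$ results. Each credit given to $k$ is either unchanged or zero, and $q(m')\ge q(m)$. Hence $V^k(m')\le V^k(m)+\varepsilon/2$ by (1). The loss is at least $\frac32\omega-\frac\varepsilon2\ge\frac\varepsilon2$.

*Case 4: some rival is an outsider.* Whatever $k$ chooses, a listed profile is reached in expected time at most $n$, and $|\Pi^k-\hat v^k|\le2B$ in the meantime. At a listed profile, (1) shows that $V^k$ is within $2Bn+4\omega$ of $M(H^k-H^k(m_\ast))$. Therefore, after any choice,
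$$\big|V^k-M\big(H^k-H^k(m_\ast)\big)\big|\le K.$$
By Lemma 2, a deviation loses at least $M/24-2K=\omega$. This proves the claim.

Finally, let $\tau$ be the absorption time. Inserting the factor $e^{-\rho t}$ in the definition of $V^k$ changes it by at most $B\rho\,\mathbb E\tau^2$. By Lemma 1, $\mathbb E\tau^2$ is bounded independently of the grid and of the starting profile. For small $\rho$ the change is below $\varepsilon/4$, so every deviation remains strictly unprofitable. This proves Proposition 1 and Theorem 1. ∎

## 4 Extensions and robustness considerations

### 4.1 All equilibrium payoffs

If sellers can share the market over time, the limit set of payoffs can be described exactly. Let
$$\mathcal V=\big\{v\in\operatorname{conv}\pi([\underline p,\bar p]^n):\ v^k\ge\underline\pi^k\text{ for all }k\big\}.$$

**Theorem 2.** *Let $n\ge3$, and let cycles be allowed and valued at their average. Suppose some price vector gives every seller more than its minmax profit. For every $\xi>0$ there are $\bar\Delta>0$ and $\bar\beta<1$ such that, for mesh at most $\bar\Delta$, for $\beta\ge\bar\beta$, and from any initial algorithms:*

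1. *every point of $\mathcal V$ is within $\xi$ of the payoff of a strict Markov perfect equilibrium;*
2. *every subgame perfect equilibrium payoff is within $\xi$ of $\mathcal V$.*

Thus Markov perfection excludes no payoff in the limit, even when combined with strictness.

### 4.2 Richer algorithms

Both theorems continue to hold if sellers may also use any further class of finite automata, with Assumptions 1 and 2 unchanged. The additional algorithms are simply unlisted. Lemma 2 treats all outsiders alike, and the proof of Lemma 3(c) lets the outsider choose an arbitrary sequence of prices. The loss from a deviation is therefore bounded below uniformly over the larger class.

## 5 A comparison to Lamba and Zhuk (2022)

Theorem 2 of Lamba and Zhuk concerns a symmetric duopoly with an equally spaced grid from $p_C$ to $p_M$ and step $\Delta$. Along every Markov equilibrium path, at least one seller's continuation payoff eventually reaches
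$$(1-\beta)\,\pi(p_M-\Delta,p_M-\Delta)+\beta\,\pi(p_M,p_M).$$
For linear and logit demand, it follows that the only common price at which a duopoly can settle is $p_M$. Corollary 1 keeps the same demand systems, price range, timing and kind of algorithm, and adds one seller. Every common price in $(p_C,p_M)$ then becomes possible on a fine enough grid.

Their analysis assumes that an indifferent seller favors its rival. This has no force here, because no seller is ever indifferent. They also emphasize that $\beta$ is close to one in practice, and that is the regime in which the results above apply.

The third seller enters the proof in two places. In (S1), a seller's credit passes between its rivals without going through its own hands. In Lemma 3, two rivals sustain a punishment by passing a countdown back and forth. Neither is possible with a single rival.

## 6 Final remarks

Fast reaction, temporary commitment and Markov behavior do not together imply collusion outside duopoly. A prediction of high prices in a larger market must rest on something more, such as coarse prices, simple algorithms, rare revisions or a particular learning process.

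The theorems do not predict that such markets will be competitive. The equilibria are intricate, and the required grid and patience are far from any calibration. The proof also uses equal Poisson revision rates and the direct observation of rivals' algorithms. With three sellers, that observation is more than one seller could achieve by experimenting with its own price. Whether collusion is inevitable for a fixed coarse grid, for monotone algorithms, or for a deterministic order of revisions remains open.

## 7 Appendix

### Proof of Corollary 1

Both profit functions satisfy Assumption 0, by the remark following it. At a common price $p\in[p_C,p_M)$, the Jacobian has a common diagonal entry $a_0\le0$ and a common off-diagonal entry $a_1>0$. Its eigenvalues are $a_0-a_1<0$ and $a_0+(n-1)a_1$. The latter is the derivative of $\pi^k(p,\dots,p)$, which is positive below $p_M$. So the Jacobian is nonsingular.

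In part 1, the minmax profit is the competitive profit, and every common price in $(p_C,p_M)$ yields more. In part 2, the minmax profit is strictly below the competitive profit. This is because profit at a positive own price is strictly increasing in rivals' prices. ∎

### Proof of Lemma 1

When $k$ revises, all deductions $d_{jk}$ vanish, so $H^k$ rises by $\frac12\sum_jd_{jk}$.

When $i\ne k$ revises, the term $g_{ik}-\frac12d_{ik}$ is replaced by $i$'s new entry for $k$. That entry exceeds the average in (S1) by an amount in $[0,1/Q]$. Summed over $i\ne k$, these averages equal $\sum_{j\ne k}(g_{jk}-d_{jk})$. Adding the changes, everything cancels except the rounding terms. Hence $0\le\mathcal LH^k\le n/Q$.

After one round the profile is listed, and after two it is peaceful. From then on, the smallest ledger entry never falls. It rises by at least $1/Q$ in each round until it equals $L$. At $m_\ast$, clause (S1) reproduces every ledger. ∎

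### Proof of Lemma 2

Put
$$\kappa=\frac{n-1}{n-2}\in(1,2],\qquad\theta=\frac{n}{2(n-1)}\in\big(\tfrac12,\tfrac34\big].$$
The *final score* is $k$'s score just after the last outsider revises. If that outsider is $i\ne k$, substituting $i$'s ledger into $H^k$ shows that the final score is
$$\kappa\sum_{j\ne i,k}(g_{jk}-\theta d_{jk})+\text{a term in }[0,1/Q].\tag{2}$$
If the last outsider is $k$, the final score is $\sum_{j\ne k}g_{jk}$.

**Step 1. One rival $i$ is an outsider, and $k$ chooses a listed algorithm.**

Fix $j\ne i,k$, and write $\ell=\ell^i_{jk}$ and $\ell'=\ell^i_{kj}$. Until $i$ revises, a revision by $j$ or $k$ replaces its level by the proper reply to the other's level. Revisions by other sellers do not affect this pair.

Consider the expected value of $g_{jk}-\theta d_{jk}$ at the time $i$ revises. Let $A(\ell')$ be this expectation just after a revision by $j$. Let $u(\ell)$ be the expectation just after a revision by $k$, when $j$ accuses $i$ with level $\ell$. With $d(\cdot,0)=0$,
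$$u(\ell)=\tfrac12\big[\gamma(\ell)+A(\ell^+)\big],\qquad A(\ell')=\tfrac12\big[\gamma(\ell'^+)-\theta d(\ell'^+,\ell')+u(\ell'^+)\big].$$
Solving these equations gives
$$A(3)=C,\quad A(2)=C-\tfrac72\theta,\quad A(1)=C+3-\tfrac72\theta,\quad A(\star)=C+3-4\theta,\quad A(0)\le6+\tfrac C4.$$

Each of $i,j,k$ is equally likely to be the first of the three to revise. So $k$'s present choice affects the expectation only through the term $\frac13[A(\ell')-\theta d_{jk}]$. The table lists $A(\ell')-\theta d_{jk}-C$, with the proper reply boxed.

| | $\ell'=\star$ | $\ell'=1$ | $\ell'=2$ | $\ell'=3$ |
|---|---|---|---|---|
| $\ell=0$ | at most $3-4\theta$ | $\boxed{3-\frac72\theta}$ | $-\frac72\theta$ | $0$ |
| $\ell\in\{\star,1\}$ | $3-12\theta$ | $3-\frac{21}2\theta$ | $\boxed{-\frac72\theta}$ | $-7\theta$ |
| $\ell\in\{2,3\}$ | $3-12\theta$ | $3-\frac{21}2\theta$ | $-\frac{21}2\theta$ | $\boxed{0}$ |

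For $\ell'=0$ the value is at most $6-\frac34C\le-6$. Since $\frac12<\theta\le\frac34$, the proper reply beats every alternative in its row by at least $1/4$.

The prescribed message is the only one that gives the proper reply to every $j$. By (2), any other message lowers the expected final score by at least $\frac1{12}-\frac1Q\ge\frac1{24}$.

**Step 2. All remaining cases.**

Let $J\ne\emptyset$ be the set of outsiders among $k$'s rivals, and let $y$ be the alternative choice. Either $y$ is unlisted, or $|J|\ge2$ and $y$ is a listed message other than the alarm. We compare the two choices along the same realization of revision times.

Let $i$ be the member of $J$ whose first revision comes last, and let $\tau_J$ be the time of that revision. Let $\tau_k$ be the time of $k$'s next revision. Classify each $j\ne i,k$ as follows:

- *late*, if it revises before $\tau_J$ at a time when every member of $J\setminus\{i,j\}$ has already revised;
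- *early*, if it revises before $\tau_J$ but is not late;
- *idle*, otherwise.

Under the prescribed choice, $k$ accuses $i$ or sounds the alarm at all times before $\tau_J$. Let $\bar g_j$ be the credit that $j$ then gives $k$ at $\tau_J$. It is at least $C$ if $j$ is late, equal to $8$ if $j$ is early, and equal to its initial value if $j$ is idle. By (2), the final score is at least
$$\kappa\sum_{j\ne i,k}\bar g_j-12n.\tag{3}$$

Under $y$ there are two possibilities.

*(i) Either $y$ is listed or $\tau_k<\tau_J$.* The last outsider is again $i$. Idle and early sellers give the credit $\bar g_j$. Late sellers give at most $C+4\le\bar g_j+4$. So the final score is at most $\kappa\sum\bar g_j+8n$.

*(ii) The algorithm $y$ is unlisted and $\tau_k>\tau_J$.* The last outsider is $k$. Every rival that revises before $\tau_k$ accuses $k$ or sounds the alarm, and so gives credit at most $8$. All other rivals are idle. So the final score is at most $\sum_{j\text{ idle}}\bar g_j+8n$.

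Comparing with (3), $y$ never gains more than $20n$. We now find an event of probability at least $1/n^2$ on which this bound improves by at least $C-4$.

Suppose $|J|\ge2$. Fix $i_0\in J$ that $y$ does not accuse. Consider the event that $i=i_0$ and $\tau_k>\tau_J$. Its probability is $1/(|J|(|J|+1))\ge1/n^2$. On this event the second-to-last member $j$ of $J$ is late, so $\bar g_j\ge C$. If $y$ is listed, its level in the case against $i$ is zero. Then $j$ gives credit $8$ in place of the $\bar g_j+4$ allowed in (i). If $y$ is unlisted, $\bar g_j$ is missing from the bound in (ii).

Suppose instead that $|J|=1$, so that $y$ is unlisted. Fix $j\ne i,k$, and consider the event that the first revisions of $j,i,k$ occur in this order. Its probability is $1/6\ge1/n^2$. Seller $j$ is late, and again $\bar g_j$ is missing from the bound in (ii).

In all cases the expected loss from $y$ is at least $(C-4)/n^2-20n\ge1$. ∎

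### Proof of Lemma 3

**Targets.** For each peaceful $m$, use (F1) to choose a schedule $G(m,\varphi)$, $\varphi\in\mathbb Z_N$, with profit $v+e(m)$. If $N=1$ and $v=\pi(p^\ast)$, take $G(m_\ast,0)=p^\ast$.

For each other listed $m$, use (F2) to choose a low vector $G(m)$. It agrees with $p_\circ$ for sellers who complain, and it gives each ledger holder $k$ the profit $w^k+e^k(m)$.

Fix an integer $W\ge\max\{3,8BN/\omega\}$, and put $T=2W$.

**Codes.** Give seller $j$ a distinct grid price for each of the following objects:

- each of its complaints, with a price near $p_\circ^j$;
- each *phase* $[m,\varphi]$ with $m$ peaceful, with a price near $G^j(m,\varphi)$;
- each *countdown* $\langle m,z\rangle$, where $m^j$ is a ledger and $1\le z\le T$, with a price near $p_\circ^j$ if $m$ is peaceful and near $G^j(m)$ otherwise.

A seller *shows* an object when it charges the corresponding price. The number of objects does not depend on the grid. On a fine grid we can therefore choose these prices so that all complaint and countdown prices are low, and the profits at the target vectors change by at most $\eta$. When $N=1$, the prices for $[m_\ast,0]$ can be assigned first, as any grid vector close enough to $p^\ast$.

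From the price of seller $j$ one can *read* a message. It is the complaint shown, or the component $m^j$ of the phase or countdown shown. An unassigned price is read as $m_\ast^j$.

**Algorithms.** A complaint is represented by the constant algorithm that shows it. The algorithm for a ledger of seller $j$ first forms a profile $m$ from that ledger and the messages read from the rivals' prices. It then applies these rules:

1. If all rivals show $[m,\varphi]$ for one $\varphi$, show $[m,\varphi+1]$.
2. If all rivals show countdowns, and the largest count is $z$, show $\langle m,z-1\rangle$. If $z=1$, show $[m,0]$ instead.
3. Otherwise, show $\langle m,T\rangle$.

Different messages yield different algorithms. We use the following fact repeatedly:

> (∗) If a seller shows a count $z\ge2$, then at the next tick every other ledger holder shows a count of at least $z-1$.

**Parts (a) and (b).** Start from any prices at a listed profile $m$. After one tick, every price reveals its seller's true message. From the second tick on, all ledger holders use the true profile $m$. If $m$ contains a complaint, they show $\langle m,T\rangle$ forever. This gives (b).

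Let $m$ be peaceful. If all sellers show the same phase, they follow the schedule forever. They cannot all show countdowns forever, because the largest count would fall at every tick.

The remaining possibility is a tick at which one seller shows a phase and another shows a different phase or a countdown. A third seller sees both and shows count $T$ at the next tick. By (∗), two ticks after that all counts are at least $T-2$. After two further applications of rule 2, all counts are equal. The sellers then count down together and enter phase $0$. This gives (a).

**Part (c).** Let $k$ charge an arbitrary sequence of prices. If some rival complains, all other rivals that hold ledgers apply rule 3. All rivals' prices are then low, and $k$ earns at most $\underline\pi^k+\omega$.

Suppose all rivals hold ledgers. Classify each tick after the first as follows:

- *low*, if all rivals of $k$ show countdowns;
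- *calm*, if some rival shows a phase, and every rival showing a phase shows the same $[m,\varphi]$ as $k$;
- *bad*, otherwise.

*Any $W$ consecutive ticks contain at most two bad ones.* At a bad tick, some rival shows a phase that $k$ does not show. Every other rival then goes to count $T$, and there is at least one such rival. By (∗), the largest count among $k$'s rivals subsequently falls by at most one per tick. So at a second bad tick in the window, that count still exceeds $W$. At the following tick, the rival that showed the mismatched phase has count at least $W$ by (∗), and all other rivals have count $T$. By (∗) again, the $W$ ticks after the second bad tick are low.

*Any $W$ consecutive ticks contain at most four maximal runs of calm ticks.* At a calm tick $k$ shows a phase, so no rival applies rule 2. If the next tick is low, all rivals have count $T$, and $T$ low ticks follow. Hence at most one run in the window ends in a low tick. At most two end in a bad tick, and at most one reaches the end of the window.

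Within a calm run, rule 1 forces $m$ to stay constant and the phase to advance by one at each tick. Rivals that do not show the phase charge low prices. By Assumption 0(ii) and the choice of $\zeta$, seller $k$ earns at most $\omega$ more than it would if all rivals showed that phase. Over $N$ consecutive ticks of a run, its average profit is therefore at most
$$v^k+\delta+\eta+\omega\le v^k+3\omega.$$

At a low tick, $k$ earns at most $\underline\pi^k+\omega\le v^k$. The bad ticks and the incomplete blocks of calm ticks number at most $4N$ per window, and each yields at most $v^k+2B$. So $k$'s average over the window is at most
$$v^k+3\omega+8BN/W\le v^k+4\omega.$$
The same bound holds for its average over any orbit, and Assumption 2 gives (c). ∎

### Proof of Theorem 2

By Assumption 0(iii) and the inverse function theorem, the set of profit vectors contains a ball, with some center $b$ and radius $\delta_0$, lying strictly above $\underline\pi$. Hence the compact convex set $\mathcal V$ is the closure of its interior.

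Let $v$ be interior to $\mathcal V$. For a small rational $\lambda>0$, the vector $v'=(v-\lambda b)/(1-\lambda)$ lies in the convex hull of the profit vectors. For large $N$ with $\lambda N$ an integer, some $(1-\lambda)N$-schedule has profit within $\lambda\delta_0/2$ of $v'$. Append $\lambda N$ copies of a price vector whose profit lies in the ball. Varying that vector attains every profit within $\lambda\delta_0/2$ of $v$. So Proposition 1 applies to $v$.

Because the expected absorption time is bounded, equilibrium payoffs approach the absorbing flow profit as $\beta\to1$, uniformly in the initial algorithms. Applying this to a finite $\xi/2$-net of interior points of $\mathcal V$ proves part 1.

For part 2, every payoff vector lies in the convex hull of the profit vectors. From its first revision on, seller $k$ can post the grid price nearest to a maximizer in the definition of $\underline\pi^k$. By Assumption 0(ii), this guarantees $\underline\pi^k$ up to a grid error that vanishes with $\Delta$. The wait for the first revision costs at most $2B(1-\beta)$. Compactness then gives part 2. ∎
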